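\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{\bf Recovering the Epipolar Geometry from Two Projections of an Algebraic Curve: the Exact Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fundamental matrix of two projections of a smooth irreducible non-planar curve $X\subset\C\PP^3$ satisfies the generalized Kruppa equation of Fryers, Kaminski and Teicher. We decide for every such curve whether this equation has finitely many solutions for generic centers of projection, and when it does we find them all.

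The solution set is finite if and only if the projected curves have class at least $7$ and $X$ is not projectively equivalent to $[1,z,z^{d-1},z^d]$. It is then reduced and in bijection with the group of projective transformations preserving $X$. So the equation has no spurious solution, and it determines the fundamental matrix uniquely when $X$ has no symmetry. We also prove uniqueness for two or more conics or non-planar curves in generic relative position, of total class at least $7$.
\end{abstract}

%=====================
\section{Introduction}

Let $X$ be a smooth irreducible curve of degree $d$ and genus $g$ in the complex projective space $\PP^3$, lying in no plane. Two $3\times4$ matrices ${\bf M}_1,{\bf M}_2$, with kernels ${\bf O}_1,{\bf O}_2$, project it onto plane curves $Y_1,Y_2$. The curve $X$ is arbitrary, and only the centers ${\bf O}_i$ are assumed generic. Both projected curves then have class $m=2d+2g-2$. Modulo the group $Pr_3$ of projective transformations of $\PP^3$, the pair $({\bf M}_1,{\bf M}_2)$ is encoded by its fundamental matrix. The problem is to find this matrix from $Y_1$ and $Y_2$ alone.

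Fryers, Kaminski and Teicher \cite{FKT} showed that it satisfies a {\it generalized Kruppa equation}, which matches the tangents to $Y_1$ and $Y_2$ through the two epipoles. Their Theorem 2 asserts that the solution set $V$ is finite if and only if $m\geq7$. Kaminski \cite{Kaminski} observed that the argument controls only the true solution, and posed the finiteness of the whole solution set as an open problem. He proved that the true solution is isolated when $X$ is a complete intersection.

Let $\Lin(X)\subset Pr_3$ be the stabilizer of $X$. For ${\bf A}\in\Lin(X)$, the pair $({\bf M}_1,{\bf M}_2{\bf A})$ produces the same two images, so its fundamental matrix ${\bf F}_{\bf A}$ lies in $V$. The assertion of \cite{FKT} therefore fails for the smooth curves
$$
X_d=\{[1,z,z^{d-1},z^d] : z\in\PP^1\},\qquad d\geq5,
$$
which have $m=2d-2\geq8$ and are preserved by $z\mapsto cz$. We prove in Theorem \ref{main} that these are the only counterexamples, and that {\em for every other curve with $m\geq7$ the scheme $V$ is reduced and ${\bf A}\mapsto{\bf F}_{\bf A}$ is a bijection from the finite group $\Lin(X)$ onto $V$.}

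A solution consists of two pencils of planes that define covers $X\to\PP^1$ with the same branch points. We first show that only four-parameter families of such pairs matter. Then we show that, in such a family, the second cover degenerates whenever the first pencil acquires a base point. This is short for $g\geq1$ and takes more work for rational curves. A degree count now leaves no room for other degenerations, and forces the two pencils to differ by a symmetry of $X$. Finally we treat several curves, and compare the results with earlier work.

%=====================
\section{Projection operators}
\label{sec::proj}

Let $W$ be the space of linear forms on $\PP^3$, and $G$ the Grassmannian of lines in the dual space $\PP(W)$, that is, of pencils of planes. Let $S\subset\PP(W)$ be the dual surface of $X$, with equation $\Upsilon$. The matrix ${\bf M}_i^T$ identifies the lines of the $i$-th image with the planes through ${\bf O}_i$, and $\phi_i=\Upsilon\circ{\bf M}_i^T$ is the equation of the dual curve of $Y_i$. For a $3\times3$ matrix ${\bf F}$ of rank two with kernel ${\bf e}_1$, the generalized Kruppa equation reads
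\begin{equation}\label{kruppa}
\phi_2({\bf F}{\bf p})=\la\,\phi_1({\bf e}_1\times{\bf p})\quad\mbox{for all }{\bf p},\qquad\la\neq0 .
\end{equation}
It defines a subscheme $V$ of the variety of rank two matrices in $\PP^8$.

A matrix of rank two amounts to a pencil of lines in each image and a projective isomorphism between the two pencils. So we consider triples $(\ell,\ell',\varphi)$, where $\ell,\ell'\in G$ and $\varphi:\ell\to\ell'$ is a projective isomorphism. Let $R$ be the scheme of triples such that neither line lies in $S$ and $\varphi$ carries the divisor $S\cdot\ell$ to $S\cdot\ell'$. Then $V$ is the inverse image in $R$ of $G_1\times G_2$, where $G_i\subset G$ is the plane of pencils whose axis contains ${\bf O}_i$.

The group $Pr_3\times Pr_3$ is transitive on $G\times G$. Hence Kleiman's transversality theorem \cite{Kleiman} shows, for generic centers, that a given $n$-dimensional subvariety of $R$ meets $V$ in dimension at most $n-4$, and that $V$ is smooth wherever $R$ is. The graph of each ${\bf A}\in\Lin(X)$ is a copy of $G$ inside $R$. It meets $V$ in one point, and these points are the matrices ${\bf F}_{\bf A}$.

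%=====================
\section{Two projections of one curve}

\subsection{A single pencil of planes}
\label{sec::single}

We view $W$ as a space of sections of ${\cal O}_X(1)$ and recall some known facts.
\begin{enumerate}
\item The surface $S$ is irreducible of degree $m$, is not a cone, and has $X$ as its dual. It is swept out by the lines $\Ga_x$, where $\Ga_x$ is the pencil of planes containing the tangent to $X$ at $x$.
\item A pencil $\ell\not\subset S$ has a reduced base divisor $B$ on $X$ and defines a map $f_\ell:X\to\ell$ of degree $d-\deg B$. The divisor $S\cdot\ell$ is the branch divisor of $f_\ell$ plus $2f_{\ell*}B$. So $\mult_wS$ is $d$ minus the number of distinct zeros of $w$, and $(S\cdot\ell)_w$ exceeds it by the number of base points that are multiple zeros of $w$.
\item The orders of vanishing of $W$ at a point form a sequence $(0,1,a,b)$, equal to $(0,1,2,3)$ at all but finitely many points. By Kaji's theorem \cite{Kaji}, the general tangent line of a smooth non-planar complex curve does not meet the curve again. Hence the osculating plane $w(p)$ at a general point $p$ has $d-3$ simple zeros besides $p$. Indeed $dw/dp$ would vanish at another multiple zero, which would then lie on the tangent at $p$.
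\item Let $G^\circ$ be the set of lines meeting $S$ in $m$ distinct points. Its complement is a hypersurface. One component is the set $D_1$ of pencils with a base point. The others are the sets $D_\Ga$ of lines meeting an irreducible curve $\Ga$ of singular points of $S$. For $\ell$ general in a component, $S\cdot\ell$ has a single multiple point. On $D_\Ga$ the monodromy is transitive on the remaining points, since $\Ga\times S$ is irreducible.
\end{enumerate}

\subsection{Dimension analysis}

When $g=0$ we regard $W$ as a space of binary forms of degree $d$, written as polynomials in $z$. The group $PGL_2$ acts on such spaces by substitution, and $\Lin(X)$ is the stabilizer of $W$.

\begin{lemma}\label{limit}
Let $g=0$ and let $\ga_\ep$ be a meromorphic arc in $PGL_2$ tending to a matrix of rank one with kernel $q$. Then $\ga_\ep W$ tends to $\langle1,z,z^a,z^b\rangle$, where $z$ is a coordinate with its pole at $q$ and $(0,1,a,b)$ is the vanishing sequence at some point of $X$.
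\end{lemma}
\begin{proof}
By the Cartan decomposition we may assume, up to a convergent change of the coordinate $z$, that $\ga_\ep W=\{w(p_\ep+\ep^nz):w\in W\}$ with $n>0$ and $p_\ep\to0$. If $p_\ep=O(\ep^n)$ we can absorb $p_\ep$ in the change of coordinate. The limit is then the span $W_0$ of the lowest terms of the elements of $W$. Otherwise $p_\ep+\ep^nz=p_\ep(1+\delta_\ep z)$ with $\delta_\ep\to0$. The spaces $\{w(p_\ep z)\}$ tend to $W_0$, whose Wronskian is a monomial and so does not vanish at $1$. Hence the limit is $\langle1,z,z^2,z^3\rangle$.
\end{proof}

We call these finitely many monomial spaces the {\it limit spaces}.

\begin{lemma}\label{nosurface}
Let $g=0$ and $d\geq5$. The set of $\ga\in PGL_2$ with $\dim(W\cap\ga W)\geq3$ has dimension at most $1$. The group $\Lin(X)$ is infinite only if $X$ is projectively equivalent to $X_d$.
\end{lemma}
\begin{proof}
Suppose that this set contains a surface. Its closure in the projective space of matrices meets the line of matrices with kernel $q$, for a general point $q$. By Lemma \ref{limit} the resulting limit space contains $\langle1,z\rangle$ and shares a three-dimensional subspace with $W$. So a non-zero element of $W$ has order at least $d-1\geq4$ at $q$, which is impossible.

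An infinite $\Lin(X)$ contains, in some coordinate, all maps $z\mapsto z+c$ or all maps $z\mapsto cz$. In the first case $W=\langle1,z,z^2,z^3\rangle$ has a base point. In the second case $W$ is spanned by monomials, and smoothness at $0$ and $\infty$ gives $X_d$.
\end{proof}

Let ${\cal P}$ be the smooth seven-dimensional variety of parametrized lines not contained in $S$. Intersection with $S$ gives a morphism $\Phi:{\cal P}\to\PP^m$ to the space of divisors of degree $m$ on $\PP^1$, and $R=({\cal P}\times_{\PP^m}{\cal P})/PGL_2$.

\begin{prop}\label{dim}
Let $m\geq7$. If $X$ is projectively equivalent to $X_d$, then $\dim R\leq5$. Otherwise $\Phi$ is quasi-finite outside a subset of codimension two, $\dim R=4$, and every four-dimensional component of $R$ dominates both factors $G$.
\end{prop}
\begin{proof}
The divisor $S\cdot\ell$ leaves finitely many choices for the cover $f_\ell$ up to isomorphism, and then for $B$. So a fiber of $\Phi$ lies in finitely many orbits of the automorphism group of $(X,{\cal O}_X(1))$, acting on pairs of sections. For $g\geq1$ this group is finite and we are done.

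For $g=0$ the orbits all have dimension three, so none lies in the closure of another. Let $I$ be the set of pairs $(\ga,\ell)$ with $\ell,\ga\ell\in G$, and let $j(\ell)$ be the dimension of its fiber over $\ell$. The local dimension of the fiber of $\Phi$ at a parametrization of $\ell$ is at most $j(\ell)$. Let a component $Z$ of $R$ have images $A,A'\subset G$, where by symmetry $\dim A\leq\dim A'$. For $\ell'$ general in $A'$ we get
\begin{equation}\label{dimZ}
\dim Z\leq\dim A+j(\ell')\leq\dim A'+j(\ell')\leq\dim I .
\end{equation}
The fiber of $I$ over $\ga$ has dimension $0$, $2$ or $4$ when $W\cap\ga W$ has dimension $2$, $3$ or $4$. By Lemma \ref{nosurface},
\begin{equation}\label{dimI}
\dim\big(I\setminus(\Lin(X)\times G)\big)\leq3 .
\end{equation}
This settles the case of $X_d$. If $\Lin(X)$ is finite, it shows that $\dim A'+j(\ell')\leq3$ for any subvariety $A'$ on which $j>0$. The remaining statements follow.
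\end{proof}

From now until Theorem \ref{main} we assume that $m\geq7$ and that $X$ is not projectively equivalent to $X_d$. Since $m$ is even, $m\geq8$.

\subsection{Covers with the same branch points}

The connected covers of $\PP^1$ of degree $d$ with $m$ simple branch points form the Hurwitz space, a finite unramified cover of the complement of the discriminant in $\PP^m$ \cite{Fulton}. Let ${\cal H}_X$ be the closure of the set of covers that come from ${\cal P}$. It is irreducible of dimension seven. A cover of $\ell\in G^\circ$ of this kind, branched at $S\cap\ell$, has a unique continuation along each path in $G^\circ$.

\begin{definition}
Such a cover is a {\em companion} if all its continuations lie in ${\cal H}_X$.
\end{definition}

By analytic continuation it is enough to check this near $\ell$. So $f_\ell$ is a companion, and so is $\varphi^{-1}\circ f_{\ell'}$ for a general point of a four-dimensional component of $R$. Conversely, for dimension reasons, every companion over a general $\ell$ comes from a point of ${\cal P}$.

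When two branch points collide, we compare their transpositions along the short arc that joins them. They are {\it equal}, {\it disjoint}, or {\it linked}, the last meaning that they generate a group $S_3$. In the last two cases the cover converges to a cover of degree $d$ by a smooth curve. The same holds whenever groups of branch points shrink to points and the inverse image of a small disc around each group is a union of discs.

We call a component of $G\setminus G^\circ$ {\it simple} if exactly two branch points collide at its general point. There are three kinds:
\begin{itemize}
\item the divisor $D_1$, where the transpositions of $f_\ell$ are equal;
\item the {\it bitangent} divisors $D_\Ga$, where a general $u\in\Ga$ has two double zeros $r_1,r_2$ and the transpositions are disjoint;
\item the {\it inflectional} divisors $D_\Ga$, where a general $u\in\Ga$ has a triple zero $r$ and the transpositions are linked. If $r$ moves, $\Ga$ is the curve of osculating planes and we write $D_2$. Otherwise $\Ga=\Ga_r$ and the sequence at $r$ is $(0,1,3,b)$.
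\end{itemize}
The local models of $f_\ell$ are $z+\ep/z$, the pair $z^2$, $z^2+\ep$, and $z^3+\ep z$. Here $\ep$ is a local equation of the divisor, because $W$ separates points and tangent vectors. So the discriminant vanishes to order $1$, $2$ and $3$ respectively.

The map $\Phi$ factors through the normalization ${\cal N}$ of the closure of its image. By Proposition \ref{dim}, a simple divisor $D$, lifted to ${\cal P}$, dominates a divisor $\Delta(D)\subset{\cal N}$. The order of the discriminant along $\Delta(D)$ divides its order along $D$. We call a bitangent or inflectional divisor {\it folded} if the order along $\Delta(D)$ is $1$.

Suppose that $D$ is folded. Then ${\cal P}\to{\cal N}$ is ramified along $D$, so $d\Phi$ has a kernel there. Moreover a small loop around $\Delta(D)$ performs the half twist that exchanges the two colliding points. By analytic continuation in ${\cal N}$, {\em this half twist takes companions to companions}.

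\begin{lemma}\label{partner}
Suppose that a companion has disjoint or linked transpositions at a general point of a simple divisor $D$. Then one of the following holds.
\begin{enumerate}
\item $\Delta(D)=\Delta(D')$ for a divisor $D'$ that is, respectively, bitangent or inflectional.
\item $g=0$, the transpositions are linked, and the limit cover is given by a pencil in $\langle1,z,z^{d-3},z^d\rangle$, with its triple point at $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Approach the point along a general algebraic arc. After a base change, the companion is given by an arc $\ell'_\ep$ in ${\cal P}$ for $\ep\neq0$, and the two arcs have the same image in ${\cal N}$. The sources of the covers form a smooth family over $\ep=0$ as well, and this family is trivial. So there are automorphisms $\ga_\ep$ of the curve $X$ such that $f_{\ell'_\ep}\circ\ga_\ep$ converges to a map of degree $d$.

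If $\ga_\ep$ converges, as it must when $g\geq1$, then $\ell'_\ep$ converges to a pencil without base point. This pencil lies over a general point of $\Delta(D)$, so it is a general point of a divisor $D'$ as in the first case.

Otherwise the limit cover is given by a pencil without base point in a limit space, so $b=d$. The parametrized pencils of that space depend on six parameters modulo $z\mapsto cz$. Since $\dim\Delta(D)=6$, the pencil is general. Its branch points are then simple, except possibly the image of $\infty$, where the ramification index is $d-a$. This is the second case.
\end{proof}

The following statement is the main step.

\begin{prop}\label{key}
At a general point of $D_1$, every companion has equal transpositions.
\end{prop}

We first describe the kernel of $d\Phi$ at a general point $f=u/v$ of a bitangent or inflectional divisor $D_\Ga$, with $u\in\Ga$. A tangent vector gives a variation $\delta f=\xi(f)$, where $\xi$ is a meromorphic vector field on $X$. A simple critical value $f(x)$ varies by $\delta f(x)$. The sum of the two colliding values varies by $\delta f(r_1)+\delta f(r_2)$, or by $2\delta f(r)$. So for a vector in the kernel, $\xi$ is regular except for at most simple poles at $r_1,r_2$, or at $r$. In the bitangent case its residues $a_i$ in local coordinates satisfy
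\begin{equation}\label{res}
a_1u''(r_1)/v(r_1)+a_2u''(r_2)/v(r_2)=0 .
\end{equation}

\noindent{\em Proof of Proposition \ref{key} for $g\geq1$:}
By Lemma \ref{partner} it suffices to show that no divisor is folded. No vector field on $X$ has just one simple pole. So $\xi$ is regular in the inflectional case. In the bitangent case it follows that the possible pairs $(a_1,a_2)$ form a space of dimension at most one, independent of $v$. Since $v(r_1)/v(r_2)$ is general, (\ref{res}) again makes $\xi$ regular. A non-zero regular field exists only for $g=1$, and it moves the line bundle $f^*{\cal O}(1)$, which is constant on ${\cal P}$. Hence $\xi=0$ and $d\Phi$ is injective. \hfill\rule{2mm}{2mm}

\subsection{Rational curves}

Here we prove Proposition \ref{key} for $g=0$ and $d\geq5$. We shall use the pencils near a general line $\Ga_p$. Let $z$ be a coordinate centered at $p$, and let $w_i=z^i+\cdots$, $0\leq i\leq3$, be a basis of $W$. By Kaji's theorem, $f_p=w_3/w_2$ has degree $d-2$ and is unramified over $0$. Let $h_p$ be its branch divisor, of degree $m-4$. Choose $w_2$ so that $\infty\notin h_p$. For small $\ep$ put
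\begin{equation}\label{model}
f=\frac{w_3+\ep w_1+\ep^2\alpha w_0}{w_2+\ep^2\beta w_0},\qquad
1+4\alpha t-4\beta t^2=(1-t/c_1)(1-t/c_2).
\end{equation}
The four parameters $p,\ep,c_1,c_2$ sweep out an open subset of $G$. So the paths described below can be perturbed to stay in $G^\circ$ and to end at general points of the divisors named.

As $\ep\to0$ we have $f\to f_p$ away from $p$, while
$$
f(\sqrt\ep\,\zeta)/\sqrt\ep\to\zeta+\zeta^{-1},\qquad
f(\ep\zeta)\to(\zeta+\alpha)/(\zeta^2+\beta).
$$
Thus $f$ consists of $f_p$ and a double cover branched at $c_1,c_2$, joined by two branch points $\la_\pm\approx\pm2\sqrt\ep$. We also write $c_i$ for the branch point near $c_i$. Number the sheet of $f_p$ through $p$ by $1$, and the sheets of the double cover by $2,3$. The transpositions at $\la_-,\la_+,c_1$ are $(12),(12),(23)$.

Near $p$ the numerator of $f'$ is $z^4-\ep z^2+3\ep^2\beta z^2-2\ep^2\alpha z+\ep^3\beta$, with each term multiplied by $1+O(z)$. So this description persists as $c_1$ approaches $0$, provided that $\sqrt\ep/c_1$ is small. For $c_1=s\sqrt\ep$ the first limit becomes $\zeta+\zeta^{-1}-(4s)^{-1}\zeta^{-2}$. As $s$ decreases from $+\infty$, its three critical values stay real and distinct until $s=3\sqrt3/4$, where the two positive critical points merge. Therefore {\em $c_1$ can be moved along any simple arc to $0$ that avoids $h_p$ and $c_2$, and, for a suitable argument of $\sqrt\ep$, it collides with $\la_+$ on $D_2$.}

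\begin{lemma}\label{D2}
The divisor $D_2$ is not folded. No companion has disjoint transpositions at a general point of $D_2$.
\end{lemma}
\begin{proof}
We first show that the configuration $(0,h_p)$ varies with $p$ modulo $PGL_2$. Otherwise the pointed covers $(f_p,p)$ are isomorphic for nearby $p$, and the pencils $\Ga_p$ lie in one orbit. Differentiation gives $0\neq\xi_p\in\mathfrak{sl}_2$ with $\xi_pw_2,\xi_pw_3\in W$. Denote by a dot the derivative in $p$. Since $\dot w_3\in\langle w_2,w_3\rangle$, we also have $\dot\xi_pw_3\in W$. If $\xi_p$ is constant up to scale, it preserves $W$ and $\Lin(X)$ is infinite. If not, a non-zero combination of $\xi_p$ and $\dot\xi_p$ vanishes at $p$, and so has $w_3$ as an eigenvector. But an eigenvector has at most two distinct zeros, and $w_3$ has $d-2\geq3$.

Hence the divisors $2[0]+[c_1]+[c_2]+h_p$ and their images under $PGL_2$ are dense in an irreducible variety ${\cal B}\subset\PP^m$ of dimension $6$.

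Suppose that $D_2$ is folded, and apply to (\ref{model}) the half twist of $\la_+$ and $c_1$. We obtain a companion with linked transpositions at $\la_\pm$. As $\ep\to0$ it converges to a rational function of degree $d$, whose branch divisor is a general point of ${\cal B}$. By Lemma \ref{limit}, this function is given by a pencil without base point in $W$ or in a limit space. Counting dimensions, we see that ${\cal B}$ is the closure of the set of branch divisors of some $D_\Ga$, or of all pencils in a limit space.

In both cases a general member of ${\cal B}$ has a single multiple point, which is then the double point. Also the monodromy is transitive on its $m-2$ simple points. For a limit space this holds because they are cut out on the irreducible dual surface of the monomial curve. Now the tangent space of ${\cal B}$ contains the vector that moves $c_1$ alone. By transitivity it contains such a vector for each simple point. The double point moves as well, so $\dim{\cal B}\geq m-1\geq7$, a contradiction.

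If a companion had disjoint transpositions on $D_2$, then by Lemma \ref{partner} the order of the discriminant along $\Delta(D_2)$ would divide both $2$ and $3$.
\end{proof}

\begin{lemma}\label{bitangent}
No bitangent divisor is folded.
\end{lemma}
\begin{proof}
Let $D_\Ga$ be folded. We construct a companion that contradicts Lemma \ref{D2}.

{\em Suppose that both points of tangency move.} A general point of $\Ga$ then lies on a general $\Ga_p$ and gives a simple point $b$ of $h_p$. We claim that, along some simple arc from $0$ to $b$, the transposition of $f_p$ fixes the sheet $1$.

Let $\tau,\mu_1,\dots,\mu_n$ be the monodromies of $f_p$ along standard loops at $0$, with product $1$, where $\tau$ belongs to $b$. If the claim fails, $\tau$ exchanges $1$ with some sheet $k$. For $\mu=\mu_i$ or $\mu=\mu_i\mu_j$ with $i<j$, both $\mu\tau\mu^{-1}$ and $\mu^{-1}\tau\mu$ come from simple arcs, so $\mu^{\pm1}(1)\in\{1,k\}$. Thus each $\mu_i$ fixes $1$ or exchanges $1$ and $k$. The $\mu_i$ generate a transitive group on $d-2\geq3$ sheets. So one of them exchanges $1$ and $k$, and another fixes $1$ and moves $k$. Their product or its inverse sends $1$ outside $\{1,k\}$. This proves the claim.

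Place $c_1$ on such an arc. The transpositions at $\la_+,c_1,b$ are $(12),(23),(45)$. The collision of $c_1$ with $b$ takes place on $D_\Ga$, and its half twist gives a companion with transpositions $(12),(45),(23)$. Now move $c_1$ to $\la_+$.

{\em Suppose that $r_1$ is fixed.} Then $\Ga=\Ga_{r_1}$, and $r_2$ is fixed too by Bertini's theorem. Let $u\in\Ga$ be the osculating plane at $r_1$, and let $U\subset G$ be a small ball around a general line through $u$. Each zero of $u$ determines a set of sheets. Color each branch point near $u$ by the set on which its transposition acts. Colors are preserved along paths in $U\cap G^\circ$. The monodromy there is transitive on the points of color $r_1$, because the variety of pairs (pencil without base point, ramification point) is smooth.

The ball meets $D_\Ga$, where points of colors $r_1$ and $r_2$ collide. Since $u$ is a limit of general osculating planes, it also meets $D_2$, where two points of color $r_1$ collide. The half twist at $D_\Ga$ gives a companion in which exactly one point of color $r_1$ has taken the color $r_2$. By transitivity we can bring this point into the collision on $D_2$. The two transpositions are then disjoint.
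\end{proof}

\begin{lemma}\label{flex}
No inflectional divisor is folded.
\end{lemma}
\begin{proof}
By Lemma \ref{D2} we may assume that $\Ga=\Ga_r$, with $r=0$, is spanned by $u_0=z^b+\cdots$ and $u_1=z^3+\cdots$. Suppose that $D_\Ga$ is folded. Let $v=1+v_1z+\cdots$ be general in $W$, put $u=u_0+su_1$, and write $\partial=d/dz$. A vector in the kernel of $d\Phi$ at $u/v$ has $\xi=cz^{-1}\partial+\chi$ with $\chi\in\mathfrak{sl}_2$. The operator
$$
E=c\,z^{-1}(\partial-v_1)+\chi
$$
maps $u,v$ to polynomials of degree at most $d$ and induces the same variation of $u/v$. As $u$ and $v$ have no common zero, $Eu$ and $Ev$ lie in $W$. Normalize $(c,\chi)$ and let $s\to0$. We get a non-zero operator of the same form with $Eu_0,Ev\in W$.

Assume that the limit has $c=1$, and let $x\partial$ be the value of $\chi$ at $0$. Then $Eu_0$ has order $b-2$, so $b=5$. Comparing the coefficients of $z^4$ in $Eu_0$ and $5u_1$ shows that $5x-v_1$ is independent of $v$. Next, the coefficients of $1,z,z^2$ satisfy one linear relation on $W$. For each $s$ it holds for $Eu$ and, trivially, for $Eu_0$. So it holds for $Eu_1$, also in the limit. It says that $3x-v_1$ is independent of $v$. Thus $v_1$ is constant, which is absurd.

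So $c=0$. Put $\mathfrak a=\{\chi\in\mathfrak{sl}_2:\chi u_0\in W\}$. We have shown that a general $v$ is mapped into $W$ by a non-zero element of $\mathfrak a$.

Suppose that $\mathfrak a$ lies in the Lie algebra of a Borel subgroup $H$. Then the action $H\times\PP(W)\to\PP^d$ has fibers of positive dimension. So the pairs $(\ga,[v])\in H\times\PP(W)$ with $\ga v\in W$ form a set of dimension at least four. Lemma \ref{nosurface} bounds this dimension by three.

Otherwise $\mathfrak a$ contains a field $\eta$ that does not vanish at $0$, which forces $b=4$. It also contains a non-zero field that does vanish there, and every such field has $u_0$ as an eigenvector. So in a suitable coordinate $u_0=z^4$ and $\mathfrak a=\langle z\partial,\eta\rangle$, where $\eta=\partial+a(z^2\partial-d\cdot z)$ and $a\neq0$. The elements $z\partial v$ and $\eta v$ are dependent modulo $W$ for general, hence for all, $v\in W$. Take $v=\eta u_0=4z^3+a(4-d)z^5$. Then $z\partial v-3v$ has order $5$ and $\eta v$ has order $2$, whereas the orders in $W$ are $0,1,3,4$. This is a contradiction.
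\end{proof}

\noindent{\em Proof of Proposition \ref{key} for $g=0$:}
No divisor is folded, so only the second case of Lemma \ref{partner} remains. Let $v=z+\cdots$ be a general element of $W$ vanishing at the general point $p$, and put
$$
f=(w_3+\ep w_2+\ep^3s\,w_0)/v,\qquad\mbox{so that}\quad \ep^{-2}f(\ep\zeta)\to\zeta^2+\zeta+s/\zeta .
$$
For $0<s<1/27$ the limit has three distinct real critical values. The upper two collide on $D_1$ at $s=0$, and the lower two collide on $D_2$ near $s=1/27$. Since $D_1$ is irreducible, we may continue the offending companion to this family. Let $\tau_1,\tau_2,\tau_3$ be its transpositions at the three values, from the top, with $\tau_1,\tau_2$ linked. Loops around $D_1$ replace $\tau_2$ by each transposition of $\langle\tau_1,\tau_2\rangle$. By Lemma \ref{D2} none of them is disjoint from $\tau_3$. Hence $\tau_3\in\langle\tau_1,\tau_2\rangle$.

Now set $s=0$ and let $\ep\to0$. Fix a small disc around $0$ containing only these branch points. The component of its inverse image that contains the triple point $\infty$ has degree three and total ramification three, so it is an annulus. It divides a fiber $y_1,\dots,y_d$ over a point outside the disc into two groups, of sizes $n_1,n_2>0$. Each group is separated from the other group and from $\infty$ by an annulus whose modulus tends to infinity. So the diameters of the groups are negligible compared with their distance.

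The $y_i$ are the roots of an element of $\langle1,z,z^{d-3},z^d\rangle$, so $\sum y_i=\sum y_i^2=0$. After scaling, a subsequence of the groups converges to two points $\eta_1\neq\eta_2$ with $n_1\eta_1+n_2\eta_2=n_1\eta_1^2+n_2\eta_2^2=0$. This is impossible. \hfill\rule{2mm}{2mm}

\subsection{Recovering the fundamental matrix}

The genus is again arbitrary. Let $Z$ be a four-dimensional component of $R$. Fix a general $u\in W$, with zeros $x_1,\dots,x_d$. The pencils $\ell=\langle u,v\rangle$ form a plane $\Pi=\PP(W/u)$, which meets $D_1$ in the $d$ lines $v(x_i)=0$. Consider the points $(\ell,\ell',\varphi)\in Z$ with $\ell\in\Pi$, together with an ordering $y_1,\dots,y_d$ of the zeros of $\varphi(u)$. They form an unramified cover of a dense open subset of $\Pi$. Let $\Sigma$ be the normalization of $\Pi$ in any of its components, and let $\La_i$ be the pull-back to $\Sigma$ of the line $v(x_i)=0$.

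We use the coordinate $t\mapsto u+tv$ on $\ell$. Let $\psi_j$ be the local inverse of the companion $\tilde f=\varphi^{-1}\circ f_{\ell'}$ with $\psi_j(0)=y_j$, and let $\rho_j=\psi_j'(0)$. For $i\neq j$ put
$$
\si_{ij}=\frac{\rho_i\rho_j}{(y_i-y_j)^2}\quad(g=0),\qquad\qquad
\si_{ij}=\omega(\rho_i)\,\omega(\rho_j)\quad(g\geq1),
$$
where $\omega$ is a general holomorphic one-form on $X$. The first expression is invariant under M\"obius transformations. Each $\si_{ij}$ is a non-zero rational section of the pull-back of ${\cal O}_\Pi(2)$.

\begin{lemma}\label{count}
There are effective divisors $\La'_1,\dots,\La'_d$ on $\Sigma$, no two with a common component, such that $\sum\La'_j=\sum\La_i$ and $\si_{ij}$ has divisor $\La'_i+\La'_j$.
\end{lemma}
\begin{proof}
For $v$ in a bounded set there is $\delta>0$ such that the disc $|t|<\delta$ contains no branch point. On this disc the $\psi_j$ are injective, with disjoint images. We claim that $\si_{ij}$ is bounded, and that it tends to zero if the images of $\psi_i$ and $\psi_j$ are separated by an annulus whose modulus $\mu$ tends to infinity.

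For $g=0$, send $y_i,y_j$ to $0,\infty$, and measure $\rho_j$ in the coordinate $1/z$. By Koebe's one-quarter theorem \cite{Ahlfors}, the two images contain the discs $|z|<\delta|\rho_i|/4$ and $|1/z|<\delta|\rho_j|/4$. So $|\si_{ij}|\leq16\,\delta^{-2}e^{-2\pi\mu}$, where $\mu=0$ is always allowed.

For $g\geq1$, comparison of areas gives $\pi\delta^2|\omega(\rho_j)|^2\leq\int_X|\omega|^2$. An annulus of large modulus in the fixed curve $X$ is null-homotopic, so one of its sides is a disc. It contains a core curve of $|\omega|$-length $O(\mu^{-1/2})$. By the maximum principle, a primitive of $\omega$ varies by $O(\mu^{-1/2})$ on that disc. The claim follows from Cauchy's estimate.

In particular $\si_{ij}$ is holomorphic on the normal surface $\Sigma$. Now approach a general point of a component of $\La_k$. By Proposition \ref{key}, the inverse image under $\tilde f$ of a small disc around the collision contains an annulus whose modulus tends to infinity. It separates the $y_j$ into two groups, of sizes $n$ and $d-n$ with $0<n<d$. So $n(d-n)$ of the sections $\si_{ij}$ vanish on this component.

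These sections are single-valued near the corresponding point of $\Pi$. Indeed a loop around $v(x_k)=0$ does not change the monodromy representation of $\tilde f$. It acts on the source by a Dehn twist about a null-homotopic curve, so it also preserves $\omega$. Hence each of these sections is divisible by $v(x_k)$ there.

Since $n(d-n)\geq d-1$, the quotient
$$
\prod_{i<j}\si_{ij}\Big/\prod_kv(x_k)^{d-1}
$$
has no pole. Its numerator and denominator both have degree $d(d-1)$, so it is a non-zero constant. Thus each annulus separates a single $y_j$ from the others, and the $\si_{ij}$ have no further zeros. Let $\La'_j$ collect the components on which $y_j$ is the separated point, with their multiplicities.
\end{proof}

\begin{prop}\label{graph}
Every four-dimensional component $Z$ of $R$ is the graph of an element of $\Lin(X)$.
\end{prop}
\begin{proof}
{\em Let $g\geq1$.} By Lemma \ref{count} the section $\omega(\rho_j)$ has divisor $\La'_j$. Take a general complete curve in $\Sigma$, avoiding the finite sets $\La'_i\cap\La'_j$. If the point $\varphi(u)\in\PP(W)$ is not constant on it, then it meets $S$, so two points $y_i,y_j$ come together. By Koebe's theorem on the universal cover of $X$, both $\rho_i$ and $\rho_j$ then tend to zero. This contradicts the choice of the curve. So $\varphi(u)$ is constant on $\Sigma$.

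On a small open subset of $Z$, lift $\varphi$ to a linear map that preserves $\Upsilon$. The vector $\varphi(u)=h(u)$ is then locally independent of the pencil through $u$. The map $h$ is homogeneous of degree one, and $h(u+tv)$ is affine in $t$ for an open set of pairs $(u,v)$. So $h$ is linear and $\Upsilon\circ h=\Upsilon$. It is invertible since $S$ is not a cone, and its transpose preserves $X$ by duality.

{\em Let $g=0$.} We first note a consequence of Lemma \ref{count}. Let $\ell$ tend to a pencil without base point through a general $u$. Then the inverse image under $\tilde f$ of a small disc around any point is a union of discs. Otherwise an annulus of unbounded modulus would separate the $y_j$, and some $\si_{ij}$ would vanish outside $\sum\La_k$.

We next show that each $\La_i$ lies in a single $\La'_j$. Since $\La_i$ is ample, it is connected. So it suffices to compare its components through one point $\zeta\in\Sigma$. Let $\ell_0$ be the image of $\zeta$, let $w=\ell_0\cap\Ga_{x_i}$, and let $\Omega$ be a small disc around $w$. The tangents at $x_1,\dots,x_d$ are pairwise skew, so $x_i$ is the only base point of $\ell_0$ that is a multiple zero of $w$. Hence $(S\cdot\ell_0)_w=\mult_wS+1$.

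Turn $\ell_0$ slightly, to a general line through $w$. Exactly one branch point leaves $w$. By the remark above, applied to a general point of the new line, $\tilde f^{-1}(\Omega)$ is obtained from a union of discs by attaching one band. So its complement in the sphere has at most two components. The resulting partition of the $y_j$ is constant near $\zeta$, because $\Sigma$ is normal. If a component of $\La_i$ through $\zeta$ lies in $\La'_j$, then $\{y_j\}$ is a part of this partition. As $d>2$, this determines $j$.

Each $2\La'_j$ is the divisor of a section $\si_{jk}\si_{jl}/\si_{kl}$ of ${\cal O}(2)$, so it is not zero. After renumbering we therefore have $\La'_j=\La_j$. The squared cross-ratios $\si_{ij}\si_{kl}/(\si_{ik}\si_{jl})$ of the $y_j$ have no poles, so they are constant. Composing $\tilde f$ with M\"obius transformations, we may assume that the $y_j$ are fixed points of $\C$. Then $\rho_j$ is a constant multiple of $v(x_j)$, and
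$$
1/\tilde f(z)=\kappa+\sum_j\rho_j/(z-y_j)
$$
for some $\kappa$ depending on $v$. Let $\tilde u$ be a polynomial with roots $y_j$ and $\Disc(\tilde u)=\Upsilon(u)$, and put $\tilde v=-\tilde u/\tilde f$. Comparing branch points gives
$$
\Disc(\tilde u+t\tilde v)=\Upsilon(u+tv).
$$
The coefficient of $t$ shows that $\kappa$ is linear in $v$. So $\tilde v=h(v)$ for a linear map $h$ from $W$ to the forms of degree $d$, with $h(u)=\tilde u$ and $\Disc\circ h=\Upsilon$.

Differentiate the last identity at a general point of $S$. The differential of $\Upsilon$ is a general point of $X$. A non-zero differential of the discriminant is, up to scale, evaluation at the double root. So the map $\PP^1\to\PP^3$ defined by $h$, of degree at most $d$, has image $X$. It is therefore an isomorphism onto $X$, and $h$ is a M\"obius substitution. Thus at a general point of $Z$ we have $\ell'=\ga\ell$, with $\varphi$ induced by some $\ga\in PGL_2$. By (\ref{dimI}), $\ga\in\Lin(X)$.
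\end{proof}

We now drop the standing assumptions and conclude.

\begin{theorem}\label{main}
Let $X\subset\PP^3$ be any smooth irreducible non-planar curve, let $m=2d+2g-2$, and let the two centers of projection be generic.
\begin{enumerate}
\item If $m\leq6$, then $V$ is infinite.
\item If $X$ is projectively equivalent to $X_d$ with $d\geq5$, then $\dim V=1$.
\item In every other case $V$ is finite and reduced, and ${\bf A}\mapsto{\bf F}_{\bf A}$ is a bijection from $\Lin(X)$ onto $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is from \cite{FKT}: $V$ is not empty, and is locally given by $m$ equations on a variety of dimension seven. In the second case the kernel ${\bf M}_1{\bf A}^{-1}{\bf O}_2$ of ${\bf F}_{\bf A}$ describes a curve, and $\dim V\leq\dim R-4\leq1$.

In the third case, $R$ is the union of finitely many graphs and of a set of dimension at most three, by Propositions \ref{dim} and \ref{graph}. The map $\Phi$ is generically unramified, so $R$ is smooth at the general point of each graph. By Section \ref{sec::proj}, $V$ avoids the smaller components, the singular locus of $R$ and the intersections of distinct graphs. It meets each graph in one reduced point.
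\end{proof}

%=====================
\section{Two projections of several curves}

Curves of small class can be combined by imposing equation (\ref{kruppa}) for each of them. Here we also allow smooth conics, for which $m=2$ and $S$ is a quadric cone.

\begin{theorem}\label{several}
Take two or more curves, each a smooth conic or a smooth irreducible non-planar curve, and move them by independent generic elements of $Pr_3$. If the sum of their classes is at least $7$, then for generic centers the true fundamental matrix is the only common solution of their generalized Kruppa equations.
\end{theorem}
\begin{proof}
The triples $(\ell,\ell',\varphi)$ with $\ell\neq\ell'$ form three orbits of $Pr_3$, of dimensions $11$, $10$ and $9$. In the first the lines are skew. In the other two they meet at a point that $\varphi$ moves or fixes. By Kleiman's theorem, an orbit gives no solution if the codimensions in it of the schemes $R$ add up to at least $8$, $7$ and $6$ respectively.

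For a conic the codimensions are at least $(2,2,2)$. Indeed, for a fixed triple, the quadrics whose sections by $\ell$ and $\ell'$ correspond form a set of codimension two. Every component contains a smooth quadric, so the cones in this set have codimension two among all cones.

For a twisted cubic they are at least $(4,4,3)$. Inequality (\ref{dimZ}) holds for every smooth non-planar rational curve, and here gives $\dim R\leq7$. A component of dimension seven dominates both factors and is invariant under $PGL_2$ acting on $\ell'$. The orbit of a general $\ell'$ spans the Pl\"ucker space, so the general triple of such a component has skew lines.

For $m\geq6$ we have $\dim R\leq5$. This is Proposition \ref{dim}, or (\ref{dimZ}) for a rational quartic, whose stabilizer contains no group of translations and so has dimension at most one. The codimensions are then at least $(6,5,4)$. The classes are even, so their sum is at least $8$, and the required bounds hold in every case.

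Finally, if $\ell=\ell'$, then $\ell$ is the pencil of planes through both centers, and $\varphi$ preserves its intersection with each dual surface. These finite sets are in generic relative position on $\ell$. Either one of them has at least three points, or there are at least four pairs. In both cases $\varphi$ is the identity.
\end{proof}

%=====================
\section{Applications to computational vision and discussion}

We close with the consequences for reconstruction and the relation to earlier work.
\begin{enumerate}
\item In the third case of Theorem \ref{main}, every solution comes from a pair of cameras that really produces the two images of $X$. By \cite[Theorem 3]{FKT}, the two cones of a generic pair meet in $X$ and in one further component, of degree $d(d-1)$. So every solution leads to the same space curve modulo $Pr_3$. For complete intersections, Kaminski \cite{Kaminski} bounded by $|\Lin(X)|$ the number of solutions that are realized by a curve. Theorem \ref{main} shows that there are no others. An elliptic quartic, for example, gives exactly $32$ solutions, or $64$ or $96$ when its $j$-invariant is $1728$ or $0$.

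\item Theorem \ref{several} explains the experiment of \cite{FKT} in which a twisted cubic and two conics gave a single solution.

\item Special centers can give infinitely many solutions \cite{Kaminski}. Singular curves can give spurious ones. For $[q(z),z^{d-2},z^{d-1},z^d]$ with $q$ general, the tangents through the image of the singular point have multiplicities $(m-2,1,1)$ in both views, and so they can always be matched. For $X_d$ we have not determined whether $V$ contains points other than the ${\bf F}_{\bf A}$.

\item Proposition \ref{graph} says that the moduli of a general line section of $S$ determine the line up to $\Lin(X)$. Patel \cite{Patel} proved generic injectivity for line sections of a {\em general} surface of degree at least $8$, which does not cover dual surfaces of curves. Patel, Riedl and Tseng \cite{PRT} showed for plane curves that only an infinite symmetry group can prevent maximal variation of line sections. Covers branched along a dual curve were studied by Kulikov \cite{Kulikov} and by Burman and Lvovski \cite{BL} in connection with Chisini's conjecture. Unlike their covers, a companion is not known in advance to extend over the dual plane. Lemma \ref{limit} is an elementary analogue of the limits of translates studied by Aluffi and Faber \cite{AF}. The bound on $\si_{ij}$ for $g=0$ is a weak form of Lavrentiev's inequality for non-overlapping domains.
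\end{enumerate}

\end{document}
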